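\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Polyakov formulas from a virial identity]{Polyakov formulas for cone points and corners from a virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the variational and integrated Polyakov formulas of Aldana, Kirsten, and Rowlett for surfaces with conical singularities, with or without boundary, and for curvilinear polygonal domains. The only heat trace expansion we assume is the classical one for smooth surfaces. We need no parametrix at a singular point and no formula for the heat kernel of a cone or a wedge. The angle term comes from a virial identity on a teardrop, and the min-max principle carries it over to curved vertices. All positive angles are allowed, and cone points and corners may occur together.
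\end{abstract}

\maketitle

\section{Introduction}

A power of the determinant of the Laplacian on a surface serves as the partition function of a free scalar field, and its response to a conformal change of metric is the conformal anomaly. For smooth surfaces this response is given by the formulas of Polyakov \cite{Pol} and Alvarez \cite{Alv}; see also \cite{OPS}. A cone point or a corner adds a term whose coefficient depends only on the angle. Such terms appear in the physics literature, for instance in \cite{CP,Dow}.

Aldana, Kirsten, and Rowlett \cite{AKR} proved the resulting formulas for cone points which need not be exact and for corners whose sides may be curved. Our purpose is to deduce their formulas from the smooth theory by elementary means.

\subsection{Geometric setting}
We treat both kinds of singularity at once. A \emph{link} of angle $\gamma>0$ is either the circle $\Lambda=\R/\gamma\Z$ or the interval $\Lambda=[0,\gamma]$. The flat cone $(0,\infty)\times\Lambda$ carries the metric
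\[ g_\Lambda=dr^2+r^2d\theta^2. \]
We write $b=O_\infty(r)$ if $(r\pa_r)^i\pa_\theta^j\, b=O(r)$ as $r\to0$, for all $i,j\geq0$. For a tensor, this notation refers to its components in the coframe $dr,\ r\,d\theta$.

\begin{defn}\label{def:surface}
A \emph{surface with vertices} is a compact connected surface $M$, possibly with boundary, together with a finite set $\wp\subset M$ and a smooth structure and metric $g$ on $M\setminus\wp$, smooth up to the boundary. Each $p\in\wp$ is required to have a punctured neighborhood with coordinates $(r,\theta)\in(0,\eps)\times\Lambda$, with $r\to0$ at $p$, in which
\[ g=g_\Lambda+O_\infty(r). \]
The vertex $p$ is a \emph{cone point} if its link is a circle and a \emph{corner} if its link is an interval. A real function $f$ on $M$ is \emph{admissible} if it is smooth on $M\setminus\wp$ and $f=f(p)+O_\infty(r)$ near each vertex $p$.
\end{defn}

The surfaces, domains, and conformal factors of \cite{AKR} all satisfy this definition; see Appendix \ref{s:app}. To a vertex of angle $\gamma$ we attach the numbers
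\begin{equation}\label{eq:c}
\beta=\begin{cases}2\pi/\gamma&\text{at a cone point,}\\ \pi/\gamma&\text{at a corner,}\end{cases}
\qquad c(p)=\frac{\gamma(\beta^2-1)}{24\pi}.
\end{equation}
Thus $2c(p)$ equals $\frac{(2\pi)^2-\gamma^2}{12\pi\gamma}$ at a cone point and $\frac{\pi^2-\gamma^2}{12\pi\gamma}$ at a corner.

Let $K_g=\frac12\Scal_g$ be the Gaussian curvature, $k_g$ the geodesic curvature of the boundary, $n_g$ the outer unit normal, $dA_g$ and $d\ell_g$ the area and length elements, and $A_g$ the total area. The Laplacian has the nonnegative sign convention. For admissible $f$, rescaling the region $\rho\le r\le2\rho$ to unit size shows that
\begin{equation}\label{eq:sizes}
K_g,\ \Delta_gf=O(1/r),\qquad k_g,\ |\nabla_g f|=O(1).
\end{equation}
Hence all the geometric integrals below converge absolutely. If $\varphi$ is admissible, then $e^{2\varphi}g$ again satisfies Definition \ref{def:surface}, with the same angles: one replaces $r$ by $e^{\varphi(p)}r$.

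\subsection{The zeta regularized determinant}
Put $M^\circ=M\setminus(\pa M\cup\wp)$, and let $\Delta_g$ be the Friedrichs extension of the Laplacian on $C_c^\infty(M^\circ)$. Its form domain is $H^1_0(M^\circ)$. Since points have zero capacity, its kernel consists of the constants if $\pa M=\emptyset$, and it is trivial otherwise. We denote the dimension of the kernel by $\kappa\in\{0,1\}$. Following \cite{RS}, one sets
\[ \zeta_g(s)=\sum_{\lambda_j>0}\lambda_j^{-s}\quad(\Rea s>1),\qquad \log\det\Delta_g=-\zeta_g'(0), \]
where the $\lambda_j$ are the eigenvalues. We shall prove, rather than assume, that $\zeta_g$ continues to $s=0$.

The difficulty in a Polyakov formula is to expand $\Tr(fe^{-t\Delta_g})$ through the constant term, with a remainder that is a positive power of $t$. In \cite{AKR} this rests on the microlocal construction of the heat kernel by Nursultanov, Rowlett, and Sher \cite{NRS}, and the angle term is extracted from Bessel function integrals for the wedge, in agreement with Cheeger \cite{Che}. Kalvin \cite{Kal} treats cone points by gluing formulas, heat asymptotics for cone operators, and the explicit determinant of a flat cone; his theorem also allows the angles to change. Krusell \cite{Kru} treats corners of any angle without microlocal analysis. She patches together estimates for the McKean--Singer series \cite{MS} and the wedge computation of van den Berg and Srisatkunarajah \cite{vdBS}. Each of these proofs requires an explicit solution of the cone or the wedge.

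\subsection{Main results}
In both theorems, $\varphi$ is an admissible function and $h=e^{2\varphi}g$. Moreover, $h_u=e^{2\varphi_u}g$ is a family with admissible $\varphi_u$ such that
\begin{equation}\label{eq:family}
\varphi_u=\varphi_0+u\dot\varphi_0+o(u)\quad\text{in the norm }\sup|f|+\sup|\nabla_gf|.
\end{equation}
We begin with closed surfaces.

\begin{theorem}\label{t:closed}
Let $(M,g)$ be a surface with vertices and $\pa M=\emptyset$. Then
\[ -\frac{\pa}{\pa u}\log\det\Delta_{h_u}\Big|_{u=0}
=\int_M\dot\varphi_0\Big(\frac{\Scal_{h_0}}{12\pi}-\frac2{A_{h_0}}\Big)dA_{h_0}+2\sum_{p\in\wp}c(p)\dot\varphi_0(p), \]
and
\[ \log\frac{\det\Delta_h}{\det\Delta_g}
=-\frac1{12\pi}\int_M\big(|\nabla_g\varphi|^2+\varphi\Scal_g\big)dA_g+\log\frac{A_h}{A_g}-2\sum_{p\in\wp}c(p)\varphi(p). \]
\end{theorem}

The second theorem covers smooth boundaries as well as boundaries with corners.

\begin{theorem}\label{t:boundary}
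Let $(M,g)$ be a surface with vertices and $\pa M\neq\emptyset$. Then
\begin{multline*}
-\frac{\pa}{\pa u}\log\det\Delta_{h_u}\Big|_{u=0}
=\frac1{12\pi}\int_M\dot\varphi_0\Scal_{h_0}dA_{h_0}+\frac1{6\pi}\int_{\pa M}\dot\varphi_0\,k_{h_0}\,d\ell_{h_0}\\
+\frac1{4\pi}\int_{\pa M}\frac{\pa\dot\varphi_0}{\pa n_{h_0}}\,d\ell_{h_0}+2\sum_{p\in\wp}c(p)\dot\varphi_0(p),
\end{multline*}
and
\begin{multline*}
\log\frac{\det\Delta_h}{\det\Delta_g}
=-\frac1{12\pi}\int_M\big(|\nabla_g\varphi|^2+\varphi\Scal_g\big)dA_g-\frac1{6\pi}\int_{\pa M}\varphi\,k_g\,d\ell_g\\
-\frac1{4\pi}\int_{\pa M}\frac{\pa\varphi}{\pa n_g}\,d\ell_g-2\sum_{p\in\wp}c(p)\varphi(p).
\end{multline*}
\end{theorem}

These statements contain the three Polyakov theorems of \cite[\S1.3]{AKR}: for closed surfaces with cone points, for surfaces with cone points and smooth boundary, and for curvilinear polygonal domains. That paper also evaluates the determinants of circular sectors and finite cones, a separate computation which we do not revisit.

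\begin{remark}
Our proof rests on two observations. First, close up a flat cone smoothly to form a teardrop. Dilation is then a conformal symmetry, and it yields a function $\psi$, equal to $1$ near the vertex, with $\Tr(\psi e^{-t\Delta})=0$ for all $t$. The heat trace therefore equals $\Tr((1-\psi)e^{-t\Delta})$, whose weight vanishes near the vertex, and the smooth theory applies. Second, a magnified curved vertex is almost isometric to a flat one, so the min-max principle compares their heat traces.

Several ingredients are borrowed. The identity for $\psi$ is of the type of Rellich \cite{Rel} and Kazdan--Warner \cite{KW}; see \cite{GO} for a general account of such identities. Cardy and Peschel \cite{CP} derived the angle term from conformal invariance by a physical argument. Localization of the heat trace goes back to Kac \cite{Kac} and is the basis of \cite{Kru}, the work closest to ours, while magnification of corners is used in \cite{MR,NRS}. The passage from heat traces to determinants is the usual one \cite{Alv,OPS}. We know of no earlier proof of the vertex expansion from the two observations above. Our remainder, $O(t^{1/8})$, is weaker than those in \cite{NRS,Kru}, but any positive power suffices for determinants.
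\end{remark}

\subsection{Organization}
In \S\ref{ss:estimates} we collect standard heat kernel estimates. Exact vertices are treated in \S\ref{ss:exact} and curved ones in \S\ref{ss:curved}. Both theorems are deduced in \S\ref{ss:zeta}. Appendix \ref{s:app} checks that the settings of \cite{AKR} fall under Definition \ref{def:surface}.

\section{Polyakov formula for surfaces with cone points and corners}

Let $H_g$ be the heat kernel of $\Delta_g$. For admissible $f$, define
\begin{align*}
B_g(f)&=\frac1{12\pi}\int_MfK_g\,dA_g+\frac1{12\pi}\int_{\pa M}fk_g\,d\ell_g+\frac1{8\pi}\int_{\pa M}\frac{\pa f}{\pa n_g}\,d\ell_g,\\
L_g(f,t)&=\frac1{4\pi t}\int_Mf\,dA_g-\frac1{8\sqrt{\pi t}}\int_{\pa M}f\,d\ell_g+B_g(f),\\
R_g(f,t)&=\Tr(fe^{-t\Delta_g})-L_g(f,t),
\end{align*}
where $\Tr(fe^{-t\Delta_g})=\int_Mf(z)H_g(t,z,z)\,dA_g$. These quantities are linear in $f$, and they are unchanged when $(g,t)$ is replaced by $(\rho^{-2}g,\rho^{-2}t)$ for a constant $\rho>0$.

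We take as known the classical expansion \cite{MS,Gre,BG}: on a compact \emph{smooth} surface with smooth, possibly empty, Dirichlet boundary, and for smooth $f$,
\begin{equation}\label{eq:smooth}
R_g(f,t)=O(\sqrt t),\qquad 0<t\le1.
\end{equation}
The constant is uniform when $f$, $g$, and $g^{-1}$ range over bounded subsets of $C^\infty$, because the parametrix and its error are controlled by finitely many derivatives of these data.

\subsection{Heat kernel estimates}\label{ss:estimates}
For an open set $U\subset M^\circ$, let $H_U$ denote its Dirichlet heat kernel.

\begin{prop}\label{p:local}
There is a constant $C$ such that $H_g(t,z,z)\le C/t$ for $0<t\le1$. If $U$ contains the ball of radius $d$ about $z$ in $M^\circ$, then also
\begin{equation}\label{eq:local}
0\le H_g(t,z,z)-H_U(t,z,z)\le Ct/d^4,\qquad 0<t\le1.
\end{equation}
One constant serves for all metrics lying between two fixed multiples of $g$.
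\end{prop}

\begin{proof}
The coordinate $re^{i\beta\theta}$ maps a neighborhood of a vertex onto a disk or a half-disk, and it is bi-Lipschitz. The Nash inequality in the plane and a partition of unity therefore give
\[ \|\xi\|_2^2\le C\big(\|\nabla\xi\|_2+\|\xi\|_2\big)\|\xi\|_1,\qquad \xi\in C_c^\infty(M^\circ), \]
uniformly over the metrics in question. This inequality implies $H_g(t,z,z)\le C/t$ for bounded $t$ \cite[\S2.4]{Dav}. On any connected Riemannian manifold, complete or not, such a diagonal bound implies
\[ H_g(t,z,z')\le C't^{-1}e^{-d(z,z')^2/5t},\qquad 0<t\le1, \]
with $C'$ depending only on $C$ \cite[Theorem 1.1]{Gri}.

Now run Brownian motion $X$ from $z$, killed on leaving $M^\circ$, and let $T$ be its exit time from $U$. By the strong Markov property, the difference in \eqref{eq:local} is the expectation of $H_g(t-T,X_T,z)$ on the event that $T<t$ and $X$ is alive at time $T$. It is thus nonnegative and at most $\sup_{s\le t}C's^{-1}e^{-d^2/5s}\le50\,C't/d^4$.
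\end{proof}

In particular $\Tr e^{-t\Delta_g}\le C/t$ for $t\le1$, so the spectrum is discrete and $\zeta_g(s)$ converges for $\Rea s>1$.

\begin{prop}\label{p:away}
If $f$ is smooth and vanishes near $\wp$, then $R_g(f,t)=O(\sqrt t)$ for $0<t\le1$. The constant is uniform over families in which the functions vanish on a fixed neighborhood of $\wp$, the functions and metrics are bounded in $C^\infty_{\rm loc}(M\setminus\wp)$, and the metrics lie between two fixed multiples of one metric.
\end{prop}

\begin{proof}
The coordinates $re^{i\beta\theta}$ make $M$ a smooth surface with smooth boundary. Fix a smooth metric $\hat g$ on it, and a cutoff $\eta$ which vanishes near $\wp$ and equals $1$ on a neighborhood $U$ of the supports. Then \eqref{eq:smooth} applies uniformly to $g'=\eta g+(1-\eta)\hat g$, and $L_{g'}(f,t)=L_g(f,t)$. By \eqref{eq:local}, both $H_g(t,z,z)$ and $H_{g'}(t,z,z)$ are within $O(t)$ of $H_{U\cap M^\circ}(t,z,z)$ on the support of $f$.
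\end{proof}

\subsection{Heat trace contribution of an exact vertex}\label{ss:exact}
Fix a link $\Lambda$ and put $x=\log r$. Choose $v\in C^\infty(\R)$ with $v(x)=x$ for $x\le\log8$ and $v(x)=-\beta x$ for large $x$. On $\R\times\Lambda$ consider the metric
\[ g_0=e^{2v(x)}(dx^2+d\theta^2). \]
It equals $g_\Lambda$ for $r\le8$. For large $x$ it equals $\beta^{-2}|dw|^2$, where $w=e^{-\beta(x+i\theta)}$ ranges over a punctured disk or half-disk. Adding the smooth point $w=0$ and the point $r=0$, we obtain a surface $(Z,g_0)$ with a single vertex $p$. We call it the \emph{teardrop}.

\begin{prop}\label{p:exact}
On the teardrop, $R_{g_0}(1,t)=c(p)+O(\sqrt t)$ for $0<t\le1$.
\end{prop}

\begin{proof}
Let $\psi=v'(x)$. This function equals $1$ near $p$ and $-\beta$ near $w=0$, so it is admissible. Since $v\to-\infty$ at both ends of $\R$,
\begin{equation}\label{eq:zero}
\int_Z\psi\,dA=\gamma\int_\R v'e^{2v}dx=0,\qquad \int\psi\,d\ell=\int_\R v'e^vdx=0\ \text{ along each edge.}
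\end{equation}

Let $\xi$ be a real eigenfunction with eigenvalue $\lambda$, so that $\xi_{xx}+\xi_{\theta\theta}+\lambda e^{2v}\xi=0$. Set
\[ E(x)=\int_\Lambda\big(\xi_x^2-\xi_\theta^2+\lambda e^{2v}\xi^2\big)\,d\theta. \]
We differentiate and integrate by parts in $\theta$. There is no boundary term, since $\xi_x=0$ on the edges if there are any. The eigenvalue equation leaves
\[ E'(x)=2\lambda\int_\Lambda v'e^{2v}\xi^2\,d\theta. \]
Both $E$ and $E'$ are integrable on $\R$, because $\xi$ has finite $L^2$ norm and finite Dirichlet integral. Hence $E\to0$ at $\pm\infty$ and $\int_\R E'\,dx=0$. For $\lambda>0$ this is the virial identity
\[ \int_Z\psi\,\xi^2\,dA=0. \]
For $\lambda=0$ the function $\xi$ is constant, and the same identity follows from \eqref{eq:zero}. Summing over an orthonormal basis of eigenfunctions gives $\Tr(\psi e^{-t\Delta_{g_0}})=0$.

On the edges $k=0$ and $\pa\psi/\pa n=0$, while $K\,dA=-v''\,dx\,d\theta$. Together with \eqref{eq:zero}, this shows that for every $t>0$
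\[ R_{g_0}(\psi,t)=-B_{g_0}(\psi)=\frac\gamma{12\pi}\int_\R v'v''\,dx=\frac{\gamma(\beta^2-1)}{24\pi}=c(p). \]
Finally, $R_{g_0}(1-\psi,t)=O(\sqrt t)$ by Proposition \ref{p:away}.
\end{proof}

\subsection{Heat trace contribution of a curved vertex}\label{ss:curved}

\begin{prop}\label{p:expansion}
For any surface with vertices and any admissible $f$,
\[ R_g(f,t)=\sum_{p\in\wp}c(p)f(p)+O(t^{1/8}),\qquad t\downarrow0. \]
For admissible $\varphi$, the estimate is uniform over the metrics $e^{2u\varphi}g$, $0\le u\le1$.
\end{prop}

\begin{proof}
Fix a smooth cutoff $0\le\chi\le1$ with $\chi(r)=1$ for $r\le1$ and $\chi(r)=0$ for $r\ge2$. Put $\chi_\rho=\chi(r/\rho)$ and $D_\rho(r,\theta)=(\rho r,\theta)$. By Proposition \ref{p:away} and linearity, it suffices to show that $R_g(\chi_{\rho_0}f,t)=c(p)f(p)+O(t^{1/8})$ at each vertex $p$, for some small fixed $\rho_0$.

For $0<\rho\le\rho_0$, we graft a magnified copy of this vertex onto the teardrop with the same link:
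\[ g_\rho=g_0+\chi_4\,\big(\rho^{-2}D_\rho^*g-g_\Lambda\big). \]
By Definition \ref{def:surface}, $g_\rho-g_0=\rho\,O_\infty(r)$ uniformly in $\rho$, and this difference vanishes for $r\ge8$. We choose $\rho_0$ so small that $\frac12g_0\le g_\rho\le2g_0$. Propositions \ref{p:local} and \ref{p:away} then hold on $(Z,g_\rho)$ uniformly in $\rho$.

The map $D_\rho$ is an isometry from $(\{r<4\},g_\rho)$ onto $(\{r<4\rho\},\rho^{-2}g)$. Consequently, if $b$ is admissible and supported in $\{r\le2\rho\}$, and $t\le\rho^2$, then
\begin{equation}\label{eq:graft}
R_g(b,t)=R_{g_\rho}(b\circ D_\rho,\,t/\rho^2)+O\big(\sup|b|\cdot t/\rho^2\big).
\end{equation}
Indeed, the terms $L$ on the two sides are equal. The traces also become equal once the heat kernels are replaced by the Dirichlet heat kernels of these two regions. By \eqref{eq:local}, the replacement costs $O(\sup|b|\cdot\rho^2\cdot t/\rho^4)$ on $M$ and $O(\sup|b|\cdot t/\rho^2)$ on $Z$.

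Now let $\delta=2^{-J}\rho_0$, with $J\in\mathbb N$, be such that $\tau:=t/\delta^2$ is small. We decompose
\[ \chi_{\rho_0}f=\sum_{\rho=2\delta,4\delta,\dots,\rho_0}(\chi_\rho-\chi_{\rho/2})f\ +\ \chi_\delta\,(f-f(p))\ +\ f(p)\chi_\delta \]
and estimate the three parts in turn.

\smallskip
\emph{The sum.} The pullbacks of its terms by $D_\rho$ are supported in $\{\frac12\le r\le2\}$ and are bounded in $C^\infty$. By \eqref{eq:graft} and Proposition \ref{p:away}, the term with index $\rho$ contributes $O(\sqrt t/\rho)$ to $R_g$. The resulting geometric series is $O(\sqrt\tau)$.

\smallskip
\emph{The second part.} This function is $O(\delta)$ and has bounded gradient. Its support has area $O(\delta^2)$ and meets $\pa M$ in length $O(\delta)$. By the bound $H_g(t,z,z)\le C/t$ and \eqref{eq:sizes}, it contributes
\[ O\big(\delta^3/t+\delta^2/\sqrt t+\delta\big)=O(\delta/\tau). \]

\smallskip
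\emph{The third part.} By \eqref{eq:graft}, and by Proposition \ref{p:away} applied to $1-\chi$ on $Z$,
\[ R_g(\chi_\delta,t)=R_{g_\delta}(1,\tau)+O(\sqrt\tau). \]
The metrics $g_\delta$ and $g_0$ agree up to a factor $1+O(\delta)$. By the min-max principle so do their eigenvalues, and hence
\[ \Tr e^{-(1+C\delta)\tau\Delta_{g_0}}\le\Tr e^{-\tau\Delta_{g_\delta}}\le\Tr e^{-(1-C\delta)\tau\Delta_{g_0}}. \]
By Proposition \ref{p:exact}, both outer terms are $L_{g_0}(1,\tau)+c(p)+O(\sqrt\tau+\delta/\tau)$. Moreover $L_{g_\delta}(1,\tau)=L_{g_0}(1,\tau)+O(\delta/\tau)$. To see this, note that the metrics differ only on $\{r\le8\}$, where $g_0$ is flat with straight edges, $K_{g_\delta}=O(\delta/r)$, and $k_{g_\delta}=O(\delta)$, and that area and perimeter change by $O(\delta)$. Thus
\[ R_g(\chi_\delta,t)=c(p)+O(\sqrt\tau+\delta/\tau). \]

\smallskip
Altogether $R_g(\chi_{\rho_0}f,t)=c(p)f(p)+O(\sqrt t/\delta+\delta^3/t)$. Choosing $J$ with $t^{3/8}\le\delta<2t^{3/8}$ gives the claim.

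The constants depend only on the bounds in Definition \ref{def:surface} and those in Propositions \ref{p:local} and \ref{p:away}. For the metrics $e^{2u\varphi}g$, with $r$ replaced by $e^{u\varphi(p)}r$, all these bounds are uniform in $u\in[0,1]$.
\end{proof}

\subsection{Differentiating the zeta functions}\label{ss:zeta}
Suppose that $F(t)$ decays exponentially as $t\to\infty$ and that $F(t)=b_2t^{-1}+b_1t^{-1/2}+b_0+O(t^{1/8})$ as $t\downarrow0$. Splitting the integral at $t=1$ shows that
\begin{equation}\label{eq:mellin}
\mathcal MF(s):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}F(t)\,dt
\end{equation}
continues meromorphically to $\Rea s>-1/8$ and is regular at $0$, with $\mathcal MF(0)=b_0$. By Proposition \ref{p:expansion} this applies to $F=\Tr e^{-t\Delta_g}-\kappa$, for which $\mathcal MF=\zeta_g$. Hence $\det\Delta_g$ is well defined.

\begin{proof}[Proof of Theorems \ref{t:closed} and \ref{t:boundary}]
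We prove the integrated formulas first. Let $m_u=e^{2u\varphi}g$ for $0\le u\le1$. Multiplication by $e^{u\varphi}$ is unitary from $L^2(dA_{m_u})$ to $L^2(dA_g)$. Since the Dirichlet integral is conformally invariant, it carries the quadratic form of $\Delta_{m_u}$ to
\[ q_u(\xi)=\int_M|\nabla_g(e^{-u\varphi}\xi)|^2\,dA_g. \]
As $\varphi$ is Lipschitz, these closed forms have the common domain $H^1_0(M^\circ)$ and depend analytically on $u$. The associated operators have compact resolvent. For such a family, the Rellich--Kato theorem \cite[Ch.~VII, Theorem 3.9 and \S4]{Kato} provides analytic branches of eigenvalues $\lambda_j(u)$ and of orthonormal eigenfunctions, and $\lambda_j'$ is the value of $\pa_uq_u$ on the corresponding eigenfunction. In terms of the normalized real eigenfunctions $\xi_j$ of $\Delta_{m_u}$, this reads
\[ \lambda_j'=-2\int_M\langle\nabla_g\xi_j,\nabla_g(\varphi\xi_j)\rangle\,dA_g=-2\lambda_j\int_M\varphi\,\xi_j^2\,dA_{m_u}. \]
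In particular, $\lambda_j(u)$ is comparable to $\lambda_j(0)$, uniformly in $j$ and $u$. For $\Rea s>1$ we may therefore integrate $\pa_u\lambda_j^{-s}$ over $[0,1]$ and sum over the positive eigenvalues, with absolute convergence. This gives
\begin{equation}\label{eq:difference}
\zeta_h(s)-\zeta_g(s)=2s\,\mathcal MF(s),
\end{equation}
where
\[ F(t)=\int_0^1\Big(\Tr(\varphi e^{-t\Delta_{m_u}})-\frac\kappa{A_{m_u}}\int_M\varphi\,dA_{m_u}\Big)du. \]
The function $F$ decays exponentially, and the subtracted term equals $\frac\kappa2\pa_u\log A_{m_u}$. By the uniformity in Proposition \ref{p:expansion}, $F$ has an expansion of the kind required in \eqref{eq:mellin}. Differentiating \eqref{eq:difference} at $s=0$, we obtain
\begin{equation}\label{eq:almost}
-\log\frac{\det\Delta_h}{\det\Delta_g}=2b_0=2\int_0^1B_{m_u}(\varphi)\,du+2\sum_{p\in\wp}c(p)\varphi(p)-\kappa\log\frac{A_h}{A_g}.
\end{equation}

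It remains to evaluate the integral. The form $(\pa\varphi/\pa n)\,d\ell$ is conformally invariant, and
\[ K_{m_u}dA_{m_u}=(K_g+u\Delta_g\varphi)\,dA_g,\qquad k_{m_u}d\ell_{m_u}=\Big(k_g+u\frac{\pa\varphi}{\pa n_g}\Big)d\ell_g. \]
Green's formula is valid on $M$, since by \eqref{eq:sizes} the curves $\{r=\delta\}$ contribute $O(\delta)$. Therefore
\[ B_{m_u}(\varphi)=B_g(\varphi)+\frac u{12\pi}\int_M|\nabla_g\varphi|^2\,dA_g, \]
and \eqref{eq:almost} becomes
\begin{equation}\label{eq:final}
-\log\frac{\det\Delta_h}{\det\Delta_g}=\frac1{12\pi}\int_M|\nabla_g\varphi|^2dA_g+2B_g(\varphi)+2\sum_{p\in\wp}c(p)\varphi(p)-\kappa\log\frac{A_h}{A_g}.
\end{equation}
This is the integrated formula of Theorem \ref{t:closed} when $\kappa=1$, and that of Theorem \ref{t:boundary} when $\kappa=0$.

For the variational formulas, apply \eqref{eq:final} with $h_0$ in place of $g$ and $\varphi_u-\varphi_0$ in place of $\varphi$. By \eqref{eq:family} the gradient term is $O(u^2)$, and the derivative of the other terms at $u=0$ is
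\[ 2B_{h_0}(\dot\varphi_0)+2\sum_{p\in\wp}c(p)\dot\varphi_0(p)-\frac{2\kappa}{A_{h_0}}\int_M\dot\varphi_0\,dA_{h_0}.\qedhere \]
\end{proof}

\appendix
\section{Polar coordinates at cone points and corners}\label{s:app}

A smooth function on $[0,\eps)\times\Lambda$ which vanishes at $r=0$ is $r$ times a smooth function, so it is $O_\infty(r)$. We apply this observation to the settings of \cite{AKR}.

\smallskip
\emph{Cone points.} Here $g=dr^2+r^2\omega(r)$, where $\omega(r)$ is a family of metrics on the circle, smooth up to $r=0$. Let $\theta$ be arclength for $\omega(0)$, whose total length is the angle $\gamma$. Then $\omega(r)=(1+O_\infty(r))\,d\theta^2$, as required.

\smallskip
\emph{Corners.} Here $M$ is a domain in a smooth surface, bounded near $p$ by two arcs which are smooth up to $p$ and meet at an interior angle $\gamma\in(0,2\pi)$. Take a chart centered at $p$ in which $g(p)$ is Euclidean, with polar coordinates $(r,\vartheta)$. Each arc has the form $s\mapsto sV(s)$ with $V$ smooth and nonzero, so $r$ is a smooth parameter on it and $\vartheta$ is a smooth function of $r\geq0$. After a rotation, the domain near $p$ is $\{\vartheta_0(r)\le\vartheta\le\vartheta_1(r)\}$, with $\vartheta_0(0)=0$ and $\vartheta_1(0)=\gamma$. Define $\theta\in[0,\gamma]$ by
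\[ \vartheta=\vartheta_0(r)+\frac\theta\gamma\big(\vartheta_1(r)-\vartheta_0(r)\big). \]
Then $\vartheta-\theta$ is smooth and vanishes at $r=0$, so $r\,d\vartheta=r\,d\theta+O_\infty(r)$. The difference between $g$ and the Euclidean metric is smooth and vanishes at $p$, so it is also $O_\infty(r)$. Hence $g=g_\Lambda+O_\infty(r)$.

\smallskip
\emph{Conformal factors.} In both cases, a function $f$ on $M$ which is smooth up to the vertices is smooth in $(r,\theta)$ up to $r=0$, where it takes the constant value $f(p)$. It is therefore admissible. Near a vertex, $|\nabla_gf|\le C(|f_r|+|f_\theta|/r)$ is bounded by a multiple of the $C^2$ norm of $f$ in $(r,\theta)$. Thus every smooth one-parameter family of such functions satisfies \eqref{eq:family}.

\end{document}
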